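# A quantum Poincaré–Birkhoff theorem for exact eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every island chain born at the central fixed point of the Harper map is imprinted on exact eigenstates of the quantized map. At the avoided crossing of two levels that differ by $\ell$ times the order $r$ of the resonance, exactly $\ell r$ Husimi zeros pass through the resonant torus. For $\ell=1$ they pass at the periodic points, to an accuracy finer than the Planck length. The splitting is asymptotic to the $\ell$th gap of the Mathieu equation, with explicit constants, from the two-level regime to islands holding many states. The results hold in the semiclassical limit near the birth of the chain, outside a set of kick strengths smaller than any prescribed power of Planck's constant.

---

The eigenstates of an integrable system live on quantized tori. In one degree of freedom, their quantum number can be read from the zeros of the Husimi function that the torus encloses [1]. A perturbation destroys the rational tori and, by the Poincaré–Birkhoff (PB) theorem, leaves stable and unstable periodic points in their place. The quantum effects of such a resonance have long been modelled by a pendulum, that is, by the Mathieu equation [2]. The same model underlies the theory of resonance-assisted tunneling [3,4].

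Wisniacki, Saraceno, Arranz, Benito and Borondo [5] found numerically that a resonance of order $r$ of the Harper map produces avoided crossings (ACs) between levels $n$ and $n+r$. At these ACs, $r$ zeros are exchanged near the periodic points. Wisniacki [6] extended the observations to levels $n$ and $n+\ell r$, and noticed that the semiclassical splitting used in Ref. [5] deteriorates as $\hbar$ decreases. Later work compared numerical splittings with the pendulum model and its two-level and harmonic limits [7,8]. A recent review regards the correspondence between resonances and ACs as still under investigation [9]. These studies rely on numerics or on integrable approximations. The latter produce only quasimodes, which need not be close to eigenstates [10], because levels from the rest of phase space may be nearly degenerate with them.

In this Letter we prove the correspondence for the map itself, with no hypothesis on its chaotic region. The result covers every resonance of the central point and every $\ell$. It counts and locates the zeros also when many tori are mixed, and it shows where the splitting law of Ref. [5] holds and where it fails.

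Let $x,y$ (mod $2\pi$) and $K$ be $2\pi$ times the coordinates and the parameter $k$ of Ref. [5]. Then $[\hat x,\hat y]=ih$ with $h=2\pi/N$, and up to a global phase the quantum Harper map is

$$U=e^{-iKV(\hat x)/h}\,e^{-iKV(\hat y)/h},\qquad V(x)=1-\cos x. \tag{1}$$

On the plane we use $\hat a=(\hat x+i\hat y)/\sqrt{2h}$, the number operator $\hat n$ with eigenstates $|m\rangle$, and the coherent states $|z\rangle=D(z)|0\rangle$. States are carried to the torus by $(\mathcal Pf)(jh)=\sqrt h\sum_i f(jh+2\pi i)$. The Husimi function of $\psi$ is $|\langle\mathcal Pz|\psi\rangle|^2$. With the Fourier transform $\mathcal F=e^{-i\pi\hat n/2}$, which descends to the torus,

$$U=W^2\mathcal F^{-2},\qquad W=e^{-iKV(\hat x)/h}\mathcal F . \tag{2}$$

Eigenstates of $W$ of definite parity are therefore eigenstates of $U$. Classically, $W$ generates the recurrence

$$x_{j+1}+x_{j-1}=-K\sin x_j . \tag{3}$$

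For $0<K<2$ the origin is elliptic, with rotation angle $\Omega\in(\pi/2,\pi)$ given by $K=-2\cos\Omega$. A *resonance* is a value $K_0$ for which $\Omega_0/\pi$ is rational. Its *order* $r$ is the least positive even integer with $r\Omega_0\in2\pi\mathbb Z$, so that $r\ge6$. The chains seen in Ref. [5] have $K_0=2\sin(\pi/r)$ with $r=6,10,14$.

Two classical constants enter the result. Define the odd polynomial $u(s)=s+u_3s^3+\dots+u_{r-3}s^{r-3}$ recursively by

$$u-\sin u=\sum_mF_ms^m,\qquad u_m=\frac{\cos\Omega_0}{\cos\Omega_0-\cos m\Omega_0}\,F_m . \tag{4}$$

The twist and the resonant amplitude are

$$\tau=\frac{K_0}{2(4-K_0^2)},\qquad g=-\frac{K_0F_{r-1}}{r\,(4-K_0^2)^{r/4}} . \tag{5}$$

To the pair of levels $n$, $n+\ell r$ we attach

$$\nu=n+\frac{\ell r+1}{2},\qquad q=\frac{8|g|\,h^{r/2-2}}{\tau r^2}\left[\frac{(n+\ell r)!}{n!}\right]^{1/(2\ell)}. \tag{6}$$

For large $n$, each island of the corresponding pendulum covers about $4\sqrt q/\pi$ Planck cells.

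We use the following facts about the Mathieu operator $-\partial_t^2+2q\cos2t$, $q>0$ [11]. Its $\ell$th spectral gap $(b_\ell,a_\ell)$ is open. The eigenfunctions at the lower and upper edges, $\mathrm{se}_\ell$ and $\mathrm{ce}_\ell$, have $\ell$ simple zeros in $[0,\pi)$. Only $\mathrm{se}_\ell$ vanishes at $0$. At $\pi/2$, $\mathrm{se}_\ell$ vanishes for even $\ell$ and $\mathrm{ce}_\ell$ for odd $\ell$. Finally,

$$a_\ell-b_\ell\sim\frac{2q^\ell}{4^{\ell-1}(\ell-1)!^2}\quad(q\to0),\qquad a_{i-1},\,b_i=-2q+(4i-2)\sqrt q+O(1)\quad(q\to\infty). \tag{7}$$

**Theorem.** *Every resonance has $g\neq0$. Fix a resonance and integers $\ell\ge1$ and $p>\ell r$. Let $N\to\infty$ with $0\le n\le N^{1-3/r}$. There are a set $\mathcal E$ of measure at most $N^{-p}$ and a value*

$$K_*=K_0+\Lambda h\nu\,[1+o(1)],\qquad \Lambda=\frac{K_0}{2\sqrt{4-K_0^2}}, \tag{8}$$

*with the following properties. For $K\notin\mathcal E$ in the window $|K-K_*|\le\Lambda rh/4$, the map $U$ has exact eigenstates $\psi_\pm$ within $O(N^{-p})$ of the normal-form states $\chi_\pm$ of the pair $n$, $n+\ell r$, defined after Eq. (13). Call $|K-K_*|\le N^{-\ell r}$ the center of the AC.*

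*(i) At the center, their eigenphases differ by*

$$\Delta\phi=\frac{\tau r^2h}{4}\,\bigl[a_\ell(q)-b_\ell(q)\bigr]\,[1+o(1)]. \tag{9}$$

*The difference is not asymptotically smaller elsewhere in the window.*

*Suppose further that $n\to\infty$ with $q$ bounded, that is, $n=O(N^{1-4/r})$. Then there is a simple closed curve $\Gamma(\theta)$, the resonant torus, that passes within $o(\sqrt h)$ of $r$ hyperbolic periodic points at $\theta\in(2\pi/r)\mathbb Z$, and of $r$ elliptic ones halfway between. It satisfies:*

*(ii) Fix $\eta>0$. For $K\le K_*-\eta h$, the states $\psi_-$ and $\psi_+$ have exactly $n$ and $n+\ell r$ Husimi zeros inside $\Gamma$, counted with multiplicity. For $K\ge K_*+\eta h$ these numbers are interchanged.*

*(iii) Fix $R>0$. At the center, each state has exactly $\ell r$ zeros within distance $R\sqrt h$ of $\Gamma$. They are simple and lie within $o(\sqrt h)$ of $\Gamma$. Up to $o(1)$, their angles are the zeros of $\mathrm{se}_\ell(r\theta/2,q)$ for $\psi_-$ and of $\mathrm{ce}_\ell(r\theta/2,q)$ for $\psi_+$. Each hyperbolic point is within $o(\sqrt h)$ of a zero of $\psi_-$. Each elliptic point is within $o(\sqrt h)$ of a zero of $\psi_+$ if $\ell$ is odd, and of $\psi_-$ if $\ell$ is even.*

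For $\ell=1$, part (iii) is the picture proposed in Ref. [5]. For general $\ell$ it places $\ell-1$ and $\ell$ zeros between consecutive hyperbolic points, which is the rule observed in Ref. [6]. Part (ii) shows that the exchange of quantum numbers stays abrupt even when the AC is as broad as the whole window.

We begin the proof with the claim $g\ne0$. By Eq. (4), $F_{r-1}$ is a rational function of $\zeta=e^{-i\Omega_0}$ with rational coefficients, and it is unchanged by $\zeta\to-\zeta$. One of $\pm\zeta$ is a primitive $r$th root of unity. By Galois conjugation it suffices to show that $F_{r-1}>0$ when $\Omega_0$ is replaced by $2\pi/r$.

Let $A_m$ and $B_m$ be the coefficients of $s^m$ in $u^3$ and $u^5$. We show by induction that, for odd $m\le r-3$,

$$u_m>0,\qquad A_m\le60\,\frac{m-1}{r-2}\,u_m . \tag{10}$$

This holds for $m=1$. Assume it below $m$, where $3\le m\le r-1$. Symmetrizing $B_{m'}=\sum_{i+j+k=m'}A_iu_ju_k$ gives $B_{m'}\le20\frac{m'-3}{r-2}A_{m'}$ for $3\le m'\le m$. Hence, through order $m$, the coefficients of $u^{i+2}$ are at most $20$ times those of $u^i$, for every odd $i\geq3$. The pairs $u^7/7!-u^9/9!,\dots$ thus contribute nonnegatively, and

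$$F_m\ge\frac{A_m}{6}-\frac{B_m}{120}\ge\frac{A_m}{6}\,\frac{r+1-m}{r-2}>0 .$$

We have $\sin\pi t\le4t(1-t)$ on $[0,1]$, and $\cos(2\pi/r)\ge1-2\pi^2/r^2\ge(1-2/r)^2$ for $r\ge6$. For $m\le r-3$ these give

$$0<\frac{F_m}{u_m}=\frac{2\sin\frac{\pi(m+1)}r\,\sin\frac{\pi(m-1)}r}{\cos(2\pi/r)}\le\frac{8(m-1)(r+1-m)}{(r-2)^2}.$$

The last two displays imply Eq. (10), even with $48$ in place of $60$. The step $m=r-1$ gives $F_{r-1}>0$.

Next we construct a quantum Birkhoff normal form. The formal procedure is standard [12], but we need error bounds at the relevant scale. Put

$$\delta=h^{3/r},\qquad \xi=\sqrt h\,\hat a,\qquad \Delta=\Omega(K)-\Omega_0=O(\delta).$$

Call a family of plane states *localized* if $\|(1+h\hat n/\delta)^if\|$ is bounded for each $i$. By Poisson summation, $\langle\mathcal Pf|\mathcal Pf'\rangle$ is the sum of the overlaps of $f$ with the phase-space lattice translates of $f'$. On localized families $\mathcal P$ is therefore isometric up to $O(h^\infty)$.

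Assign degrees $1,1,2,2$ to $\xi,\xi^\dagger,h,\Delta$. A monomial of degree $d$ is $O(\delta^{d/2})$ on localized states. For a Hermitian polynomial $P$ with terms of degree at least four, define $e^{-iP/h}$ after compressing $P$ to $h\hat n\le1$. On localized states the compression changes $P$ by $O(h^\infty)$. The compressed matrix is banded, with entries $O(hm+\delta)$ in row $m$. Its commutator with the weight $(1+h\hat n/\delta)^i$ is thus $O(h)$ times that weight, and Gronwall's inequality shows that $e^{-iP/h}$ is bounded in each weighted norm. So are the kicks and any bounded family of linear canonical transformations.

Baker–Campbell–Hausdorff identities between such exponentials hold on localized states to any prescribed power of $h$. To see this, let $P(s)$ be the series for $e^{-isP_1/h}e^{-iP_2/h}$, cut at high degree. The generator of $e^{-iP(s)/h}$ is $\int_0^1e^{-itP/h}\,\partial_sP\,e^{itP/h}dt$. By Taylor's formula in $t$, it equals $P_1$ plus terms of high degree multiplied by bounded exponentials. Duhamel's formula gives the claim.

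Choose a linear canonical transformation $S(K)$ that turns the linearization of $W$ into a rotation, with $X=S^\dagger\hat xS=(\xi+\xi^\dagger)/\sqrt{2\sin\Omega}$. Up to a phase that is smooth in $K$,

$$S^\dagger WS=e^{-iK[V(X)-X^2/2]/h}\,e^{-i\Delta\hat n}\,e^{-i\Omega_0\hat n}.$$

By Duhamel's formula we may replace the first exponent by a Taylor polynomial. We then merge it with the second. Conjugation by $e^{iP/h}$ changes the merged exponent, to lowest degree, by the difference between $P$ and its rotation by $\Omega_0$. All terms are even, so every monomial $\xi^i\xi^{\dagger j}$ with $r\nmid i-j$ can be removed in turn. For any $L$ we obtain even polynomials $Q$ and $Z$ such that, on localized states,

$$WG=G\,e^{i\gamma(K)}e^{-i\Omega_0\hat n}e^{-iZ/h}+O(h^{2L}),\qquad G=Se^{iQ/h}, \tag{11}$$

and $Z$ conserves $\hat n$ modulo $r$.

Write $I=|\xi|^2$. Averaging $-KX^4/24$ over the angle shows that the Weyl symbol of $Z$ begins with $\mathrm{const}+\Delta I-\tau I^2/2$. Its first angle-dependent term is $g(\xi^r+\bar\xi^{\,r})$. To verify the coefficient, call it $g'$ and set $h=\Delta=0$. Treat $\xi$ and $\bar\xi$ as independent. Up to $O(\xi^{r+1})$, the classical normal form and its inverse send $(\xi,0)$ to $(\zeta^{\pm1}\xi,\ \pm irg'\zeta^{\mp1}\xi^{r-1})$. Insert this in Eq. (3), with $x(\xi,0)$ written as a series in $s=\xi/\sqrt{2\sin\Omega_0}$. The orders below $r-1$ give Eq. (4). Order $r-1$ gives $-rg'(2\sin\Omega_0)^{r/2}=K_0F_{r-1}$, so $g'=g$.

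We now diagonalize $Z$ near the resonance. Its diagonal entries are $Z_0(h(m+\frac12))$ for a polynomial $Z_0$, which has a maximum at $I_{\rm res}\sim\Delta/\tau$. Define the detuning $\beta=2(\nu-I_{\rm res}/h)/r$, and consider $|\beta|\le2/3$. It decreases with $K$, with slope $-2[1+o(1)]/(\Lambda rh)$. Any $\beta=o(1)$ corresponds to a value of $K$ of the form (8).

Let $J=\lfloor h^{-3/10}\rfloor$. On the block of states $|m\rangle$ with $m=n+rj\ge0$ and $|j|\le J$, put

$$M=\frac{8\,[Z-Z_0(I_{\rm res})]}{Z_0''(I_{\rm res})\,r^2h^2}.$$

This matrix is banded, and

$$M_{jj}=(2j-\ell+\beta)^2+O\bigl(h(1+|j|)^3\bigr), \tag{12}$$

$$M_{j,j+s}=h^{sr/2-2}\,g_s(hm)\,\sqrt{(m+sr)!/m!}\qquad(s\ge1). \tag{13}$$

Here the $g_s$ are polynomials with bounded coefficients, and $|g_1|=8|g|/(\tau r^2)+O(\delta)$. A rotation, absorbed in $G$, makes $M_{01}$ positive. Let $\lambda_-\le\lambda_+$ be the $\ell$th and $(\ell+1)$th lowest eigenvalues of $M$, with unit eigenvectors $c^\pm$. The states in the Theorem are

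$$\chi_\pm=\sum_jc_j^\pm e_{n+rj},\qquad e_m=\mathcal PG|m\rangle .$$

The off-diagonal entries and $\lambda_\pm$ are $O(1+q)$, and $q=O(h^{-1/2})$. Each iteration of the eigenvalue equation at large $|j|$ gains a factor $O((1+q)/j^2)$. Hence $c^\pm_j=O(h^\infty)$ near $|j|=J$, and $\chi_\pm$ are quasimodes of $W$ with error $O(h^{2L})$. For bounded $q$, the $c_j^\pm$ decay uniformly faster than any power of $j$. By Eq. (2), the approximate eigenphases of $U$ differ by $(\tau r^2h/4)(\lambda_+-\lambda_-)[1+o(1)]$.

Let $M^0$ be the tridiagonal matrix with diagonal $(2j-\ell+\beta)^2$ and constant off-diagonal entries $M_{01}$. On $\mathbb Z$ it is the Mathieu operator in the basis $e^{-i(2j-\ell+\beta)t}$. For bounded $q$, Eqs. (12) and (13) give $\|M-M^0\|=o(1)$ on the block. If also $n\to\infty$, then $M_{01}\sim q$ and the entries of $M-M^0$ are $O((1+|j|)^r/n)$. On rapidly decaying vectors, this difference and the truncation to the block are then both $O(1/n)$. By passing to subsequences we need only treat three cases.

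First let $q$ have a finite positive limit, and define $K_*$ by $\beta=0$. The eigenvalues of $M^0$ are simple. Perturbation theory gives $\lambda_+-\lambda_-\sim a_\ell-b_\ell$, and shows that $c^-$ and $c^+$ are within $O(1/n)$ of the Fourier coefficients of $\mathrm{se}_\ell$ and $\mathrm{ce}_\ell$ at parameter $M_{01}$. For every other $\beta$, the two eigenvalues of $M^0$ lie on opposite sides of the gap $(b_\ell,a_\ell)$.

Next let $q\to\infty$, with the same definition of $K_*$. Now $n\gg J$ and $q=O(n)$, so $M-M^0$ has entries $O(1+|j|)$. As a quadratic form it is bounded by $C[q^{-1/4}(2j-\ell+\beta)^2+q^{1/4}]$. The min–max principle and Eq. (7) give $\lambda_+-\lambda_-=4\sqrt q+O(q^{1/4})\sim a_\ell-b_\ell$ throughout the window.

Finally let $q\to0$. The splitting can be small only if $\beta\to0$. For small $\beta$ and $|\lambda-\ell^2|\le1$, eliminate all sites other than $0$ and $\ell$. This leaves a $2\times2$ Schur complement $\Phi(\lambda)$ with $\partial_\lambda\Phi=o(1)$. With $d=\Phi_{\ell\ell}-\Phi_{00}$ and $v=\Phi_{0\ell}$ evaluated at $\lambda_-$,

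$$\lambda_+-\lambda_-=[1+o(1)]\sqrt{d^2+4|v|^2}.$$

To compute $v$, conjugate $M$ by the diagonal matrix $(q/s)^{\bar\jmath}$, where $\bar\jmath$ is the point of $[0,\ell]$ nearest to $j$ and $s$ is a small constant. The off-diagonal part now has norm $O(s)+o(1)$, so the Neumann series for $\Phi$ converges. The entries with $|i-j|\ge2$ and $\bar\imath\ne\bar\jmath$ become $O(h^2)$, and deleting them changes $v$ by $O(h^2q^\ell)$. After the deletion, every path in the series for $v$ stays in $[0,\ell]$. Hence

$$v=[1+O(h^2)]\,\frac{M_{01}M_{12}\cdots M_{\ell-1,\ell}}{\det(\lambda-M')},$$

where $M'$ is the tridiagonal part of $M$ on the sites $1,\dots,\ell-1$. As $\beta\to0$ the determinant tends to $\prod_j4j(\ell-j)=4^{\ell-1}(\ell-1)!^2$. By Eqs. (6), (7) and (13), $2|v|\sim a_\ell-b_\ell$ and $\arg v=O(h)$. Since $d=4\ell\beta+o(1)$ is continuous, it vanishes at some $\beta_*=o(1)$, and this defines $K_*$.

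If $n\to\infty$ in this last case, comparison with $M^0$ and its symmetry $(j,\beta)\to(\ell-j,-\beta)$ gives $d=[4\ell+o(1)]\beta+O(1/n)$ on the whole complex disk of $\lambda$. Thus $\beta_*=O(1/n)$, and Cauchy's estimate gives $d(\lambda_+)=O(|v|/n)$ at $\beta_*$. It follows that $c^\pm_\ell/c^\pm_0=\pm1+O(1/n)$. Restoring the eliminated sites, we again find $c^\mp$ within $O(1/n)$ of the coefficients of $\mathrm{se}_\ell$ and $\mathrm{ce}_\ell$.

In all three cases $\lambda_\pm$ are separated from each other and from the other eigenvalues by at least $ch^{\ell(r/2-2)}$. Moving $K$ by $N^{-\ell r}$ changes $M$ by $O(Jh^{\ell r-1})$, which is $O(h^2)$ times this separation. The estimates at $K_*$ therefore hold throughout the center.

We must now show that these quasimodes are close to exact eigenstates. Level velocities were used to control spectral clustering by Hassell and by Gomes and Hassell [13]. Here we show that any competing state has a different velocity, and then apply a rank argument. Let $\chi$ be one of $\chi_\pm$, with approximate $W$-eigenvalue $e^{-i\mu(K)}$. Call $K$ *bad* if $W$ has two eigenvalues, counted with multiplicity and with the parity of $\chi$, within $h^L$ of $e^{-i\mu}$. A quantity is *negligible* if it is $O(h^{L-C})$, where exponents $C$ never depend on $L$. From here on, a quasimode has eigenvalue $e^{-i\mu}$ and negligible error.

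We claim that at each bad $K$ some unit quasimode satisfies

$$\bigl|\langle V(\hat x)\rangle/h-\mu'(K)\bigr|\ge1 . \tag{14}$$

The span of the two eigenvectors contains a unit quasimode $\psi\perp\chi$. Put $\psi_m=\langle e_m|\psi\rangle$ for $m\le3B\delta/h$, where $B$ is a large constant. In this range the off-diagonal part of $Z/h$ is $O(h^{1/2})$. The Dyson expansion of Eq. (11) gives

$$(e^{-iE_m}-e^{-i\mu})\,\psi_m=(T\psi)_m+\text{negligible},\qquad E_m=\Omega_0m+Z_{mm}/h-\gamma ,$$

where $T$ is banded, conserves $m$ modulo $r$, and has norm $O(h^{1/2})$. Iterating a fixed number of times yields:

(D) *$\psi_m$ is negligible if $|e^{-iE_{m'}}-e^{-i\mu}|\ge ch^{2/5}$ for all $m'\equiv m$ (mod $r$) within a large fixed distance of $m$.*

Only sites with the parity of $n$ matter. Since $\mu-E_n=O(h^{1/2})$ and $hJ^2\sim h^{2/5}$, (D) applies around $m=n\pm rJ$. On $[B\delta/h,2B\delta/h]$, the sequence $(Z_{mm}-Z_{nn})/h$ is monotone, has steps $O(\delta)$, and varies by at least $c\delta^2/h\ge c$. At some site $m_\infty$ it is therefore a fixed distance away from $(2\pi/r)\mathbb Z$, and (D) applies around that site too.

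Cutting at these sites writes $\psi$ as a sum of four quasimodes: an inner part ($m<n-rJ$, possibly empty), a central part, an outer part ($n+rJ<m\le m_\infty$), and a remainder $\psi^\infty$. In the central part, (D) removes the classes $m\not\equiv n$ (mod $r$). On the block, the spectrum of $Z/h$ has width $o(1)$ and the eigenvalue of $\chi$ is isolated by $h^C$. The central part is thus a multiple of $\chi$ up to a negligible error, and it is negligible because $\psi\perp\chi$. One of the other three parts has norm at least $1/4$. Normalize it.

We compare $\langle V(\hat x)\rangle$ in this part with its value in $\chi$. To any required accuracy $G^\dagger V(\hat x)G$ is an even polynomial beginning with $X^2/2$. Its diagonal entries $V_m$ increase in steps $h[1/(2\sin\Omega_0)+O(\delta)]$. Its off-diagonal entries with $r\mid m-m'$ are $O(h^{3/2})$. For the other entries, $E_m-E_{m'}$ stays away from $2\pi\mathbb Z$, so (D) makes one of $\psi_m,\psi_{m'}$ negligible. Thus $\langle V\rangle=V_n+O(h\sqrt{1+q})=V_n+o(hJ)$ in $\chi$, whereas $|\langle V\rangle-V_n|\ge chJ$ in the inner or outer part.

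Suppose instead that the normalized part is $\psi^\infty$. Put $t=h/(\delta\sqrt B)$ and $f=\sum_me^{-tm/2}|m\rangle\langle\mathcal Pm|\psi^\infty\rangle$. The coherent-state representation of $e^{-t\hat n}$ gives

$$\|f\|^2=e^t\!\int e^{-(e^t-1)|z|^2}\,|\langle\mathcal Pz|\psi^\infty\rangle|^2\,\frac{d^2z}{\pi}\ \ge\ 1-\frac{Ct}{h}\bigl[\langle V(\hat x)+V(\hat y)\rangle+h\bigr]. \tag{15}$$

For the inequality we restricted the integral to $|x|,|y|\le\pi$, where the Husimi function has unit mass and $x^2\le\pi^2V(x)/2$. We also used that the Husimi average of $\cos x$ is $e^{-h/4}\langle\cos\hat x\rangle$, and likewise for $y$.

On the other hand, $\|f\|=\langle\mathcal Pf_1|\psi^\infty\rangle$, where $f_1=e^{-t\hat n/2}f/\|f\|$ is localized. The components of $f_1$ along $G|m\rangle$ with $m\le m_\infty$ contribute negligibly. The rest has norm at most $\|(1+h\hat n/\delta)G^\dagger f_1\|/B\le C/\sqrt B$. So $\|f\|\le1/2$ for large $B$. Since $W^\dagger V(\hat x)W=V(\hat y)$, the two expectations in Eq. (15) agree on a quasimode up to a negligible error. Hence $\langle V(\hat x)\rangle\ge c\sqrt B\,\delta$, with $c$ independent of $B$. For large $B$ this exceeds $V_n+\delta$.

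In every case we have two unit quasimodes whose values of $\langle V\rangle/h$ differ by more than $2$. One of them satisfies Eq. (14).

Now put $Y(K)=e^{i\mu}W$. It obeys $Y'=-i[V(\hat x)/h-\mu']Y$. The separation of $\lambda_\pm$ gives $|\mu''|+\|Y''\|\le h^{-C}$. Let $\sigma=h^{L/3}$, and suppose that an interval of length $\sigma$ contains bad points $K_1,\dots,K_{N+1}$ at mutual distances at least $\sigma^2$. Let $\varphi_i$ be their quasimodes satisfying Eq. (14). The quantity $\langle\varphi_i|Y(K_i)-Y(K_j)|\varphi_j\rangle$ is negligible. Dividing it by $K_i-K_j$ gives

$$\langle\varphi_i|\,V(\hat x)/h-\mu'(K_1)\,|\varphi_j\rangle=O(h^{L/3-C})\qquad(i\ne j).$$

For large $L$, Eq. (14) makes this matrix of size $N+1$ strictly diagonally dominant. But its rank is at most $N$, a contradiction. The bad points in each such interval are therefore covered by $N$ intervals of length $2\sigma^2$, and the whole bad set has measure $O(N\sigma)$.

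Let $\mathcal E$ be the union of the bad sets of $\chi_+$ and $\chi_-$, with $L$ large in terms of $p$. Outside $\mathcal E$, exactly one eigenvalue of the given parity lies within $h^L$ of $e^{-i\mu}$, while $\chi$ has error $O(h^{2L})$. By the spectral theorem, that eigenvalue is $e^{-i\mu}+O(h^{2L})$ and its eigenvector is $\chi+O(h^L)$. This produces $\psi_\pm$ and proves (i).

We turn to the zeros, so $n\to\infty$ and $q$ is bounded. Let $\Gamma(\theta)$ be the image of the circle $\xi=\sqrt{hn}\,e^{i\theta}$ under the canonical map associated with $G$, that is, with $S$ and the flow of the Weyl symbol of $Q$. Since $\tau g\ne0$, the classical $Z$ has $2r$ nondegenerate critical points near this circle. They lie at $I=hn+O(h)$ and $r\theta\in\pi\mathbb Z+O(h)$. Because $M_{01}>0$, they are saddles where $\cos r\theta\approx1$ and extrema where $\cos r\theta\approx-1$. Their Hessian determinant is of order $I^{r/2}$, while the $r$th iterate of the classical map agrees with the flow of $Z$ to arbitrarily high order in $I$. By the implicit function theorem they persist as hyperbolic and elliptic periodic points. This is the PB chain of the generic bifurcation [14]. Its points lie within $O(\sqrt{h/n})$ of the points $\Gamma(\theta)$ with $r\theta\in\pi\mathbb Z$.

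Write $z=z_\theta+w$, where $z_\theta$ is the point $\Gamma(\theta)$ and $w$ is bounded. We transport the coherent state $|z\rangle$ by $G^\dagger$ in the usual way [15]. In the frame moving with the classical trajectory, the generator is $1/h$ times the Taylor terms of $Q$ of order at least two. This is a polynomial in $\hat a,\hat a^\dagger$ with coefficients $O(\delta)$. A finite Dyson expansion gives, up to a phase,

$$G^\dagger|z\rangle=e^{i\theta\hat n}D(\sqrt n)\,\varphi+O(h).$$

Here $\varphi$ differs by $o(1)$, in every Schwartz seminorm, from the Gaussian $\varphi_0=e^{-i\theta\hat n}S^\dagger|w\rangle$.

Define $\mathcal L_m(\varphi)=n^{1/4}\langle\varphi|D(-\sqrt n)|n+m\rangle$. Insert the resolution of the identity by coherent states $|\alpha\rangle$. The bound $|\langle\alpha|i\rangle|\le(2\pi i)^{-1/4}$ for number states $|i\rangle$ shows that $\mathcal L_m(\varphi)=O(1)$ for $|m|\le n/2$. Stirling's formula gives

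$$(2\pi n)^{1/4}\langle\alpha|D(-\sqrt n)|n\rangle\to e^{-|\alpha|^2/2-\bar\alpha^2/2},$$

which represents the position eigenstate at $0$. By dominated convergence, $\mathcal L_0(\varphi)$ tends to a fixed nonzero multiple of $\overline{\varphi_0(0)}$, and a Gaussian does not vanish.

The Gaussian satisfies $(s_1\hat a+s_2\hat a^\dagger)\varphi_0=w\varphi_0$, with $s_1,s_2$ bounded and $|s_1|^2-|s_2|^2=1$. At position $0$ this reads $(s_1-s_2)(\hat a\varphi_0)(0)=w\varphi_0(0)$. Hence $\mathcal L_0(\hat a\varphi)/\mathcal L_0(\varphi)=\kappa\bar w+o(1)$, where $|\kappa(\theta)|$ is bounded above and below.

The ladder relation gives

$$\sqrt{n+m+1}\,\mathcal L_{m+1}(\varphi)=\sqrt n\,\mathcal L_m(\varphi)+\mathcal L_m(\hat a\varphi).$$

Summing it twice yields $\mathcal L_m(\varphi)=\mathcal L_0(\varphi)+mn^{-1/2}\mathcal L_0(\hat a\varphi)+O((1+|m|)^3/n)$. We sum this against the rapidly decaying $c_j^\pm$. The sites with $|rj|>n/2$ contribute $O(n^{-\infty})$, and the error $O(h)$ above has relative size $O(hn^{1/4})=o(n^{-1/2})$. Uniformly in $\theta$ and bounded $w$,

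$$\frac{\langle\mathcal Pz|\psi_\pm\rangle}{\langle z|G|n\rangle}=f_\pm(\theta)+\frac{i\kappa\bar w}{\sqrt n}\,f_\pm'(\theta)+o(n^{-1/2}),\qquad f_\pm(\theta)=\sum_jc_j^\pm e^{-irj\theta}. \tag{16}$$

After multiplication by $e^{|z|^2/2}$, the numerator and the denominator are entire functions of $\bar z$.

The denominator has exactly $n$ zeros inside $\Gamma$. Indeed, deform $S$ to $1$ and $Q$ to $0$, moving $\Gamma$ along. The estimate of $\mathcal L_0$ holds uniformly, so no zero crosses the curve, and the final function is a multiple of $\bar z^{\,n}$. By the argument principle, it remains to find the winding number of $f_\pm$.

In (ii), $\beta$ stays away from the integers. Up to $o(1)$, $e^{i(\ell-\beta)t}f_\pm$ with $t=r\theta/2$ is a Floquet solution of the Mathieu equation with a nonreal multiplier. It is independent of its complex conjugate. Their Wronskian is then a nonzero constant, so the solution has no real zero. The eigenvalues at such a multiplier are simple, and hence the winding number does not change when $q$ is lowered to $0$. At $q=0$ and $\beta>0$ we have $f_-=1$ and $f_+=e^{-i\ell r\theta}$. For $\beta<0$ the two are interchanged. This proves (ii).

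At the center, the $O(1/n)$ estimate and the rapid decay of $c^\pm$ show that $f_-$ and $f_+$ are within $o(n^{-1/2})$, in $C^1$, of fixed multiples of $e^{-i\ell t}\mathrm{se}_\ell(t,M_{01})$ and $e^{-i\ell t}\mathrm{ce}_\ell(t,M_{01})$. Each of these has $\ell r$ simple zeros $\theta_i$. At $\theta=\theta_i$, $\sqrt n$ times Eq. (16) approaches a nonzero multiple of $\bar w$. By Rouché's theorem, any fixed disk about $w=0$ contains exactly one zero, and this zero tends to $w=0$. Conversely, by Eq. (16) a zero with bounded $w$ requires $f_\pm(\theta)=O(n^{-1/2})$. Then $\theta-\theta_i=O(n^{-1/2})$ for some $i$, so the zero lies in one of these disks. The Mathieu zeros at multiples of $t=\pi/2$ correspond to the periodic points. This proves (iii) and completes the proof of the Theorem.

It is instructive to apply the result to the limit $N\to\infty$ discussed in Ref. [5]. For the 1:6 resonance, $K_0=1$, $\tau=1/6$, $u_3=1/18$ and $F_5=7/360$. Therefore

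$$k_*-\frac1{2\pi}\sim\frac{\nu}{2\sqrt3\,N},\qquad \Delta\phi\sim\frac{3\pi}{N}\,[a_\ell(q)-b_\ell(q)],\qquad q=\frac{7\pi}{2430\sqrt3\,N}\left[\frac{(n+6\ell)!}{n!}\right]^{1/(2\ell)}.$$

For $\ell=1$, the purely classical two-level law used in Ref. [5] reads $h\Delta\phi=4|g|(h\nu)^{r/2}$ in our variables. By Eq. (9) it is asymptotically exact for $1\ll n\ll N^{1-4/r}$, and it fails at both ends of this range. For fixed $n$ it misses the factor $\sqrt{(n+r)!/n!}\,/\nu^{r/2}$, anticipated in Ref. [4], which is about $0.63$ for $n=0$ and $r=6$. For $n\gtrsim N^{1-4/r}$ it misses the factor $(a_1-b_1)/2q$, which decays as $2/\sqrt q$. The large-$q$ limit is the harmonic saturation discussed in Refs. [7,8]. For small $q$ and large $n$, Eq. (9) gives $h^{2\ell-1}\Delta\phi\propto(K_*-K_0)^{\ell r/2}$, in agreement with the $\hbar^3$ and $\hbar^5$ scalings found numerically in Ref. [6].

In summary, the quantum counterpart of the PB theorem holds for exact eigenstates of the Harper map at every resonance of its central point. The Mathieu gaps give the splittings, a winding number counts the enclosed zeros, and the nodes of the Mathieu functions locate the zeros that are exchanged. The splitting law is proved for islands holding up to order $N^{1/4}$ states, and the statements on zeros for $n\to\infty$ with islands holding any bounded number. In both cases $K\to K_0$ as $N\to\infty$. The limit at fixed $K$, where the chaotic layer of the chain is itself resolved, is not covered.

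---

[1] P. Leboeuf and A. Voros, J. Phys. A **23**, 1765 (1990).

[2] G. P. Berman and G. M. Zaslavsky, Phys. Lett. A **61**, 295 (1977); T. Uzer, D. W. Noid and R. A. Marcus, J. Chem. Phys. **79**, 4412 (1983); A. M. Ozorio de Almeida, J. Phys. Chem. **88**, 6139 (1984).

[3] O. Brodier, P. Schlagheck and D. Ullmo, Ann. Phys. **300**, 88 (2002).

[4] P. Schlagheck, A. Mouchet and D. Ullmo, *Resonance-assisted tunneling in mixed regular-chaotic systems*, arXiv:1105.5362.

[5] D. A. Wisniacki, M. Saraceno, F. J. Arranz, R. M. Benito and F. Borondo, *The Poincaré–Birkhoff theorem in Quantum Mechanics*, arXiv:1105.1461.

[6] D. A. Wisniacki, *Universal wave functions structure in mixed systems*, arXiv:1403.0275.

[7] D. A. Wisniacki and P. Schlagheck, Phys. Rev. E **92**, 062923 (2015).

[8] J. A. Segura-Landa, D. A. Wisniacki, S. Lerma-Hernández and J. G. Hirsch, *Resonance Assisted Tunneling in Floquet spin-J systems*, arXiv:2509.03715.

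[9] A. Shudo, *Chaos and Quantum Tunneling*, arXiv:2604.12926.

[10] V. I. Arnold, Funct. Anal. Appl. **6**, 94 (1972).

[11] *NIST Digital Library of Mathematical Functions*, Chap. 28.

[12] A. Iantchenko and J. Sjöstrand, Amer. J. Math. **124**, 817 (2002).

[13] A. Hassell, Ann. of Math. **171**, 605 (2010); S. Gomes and A. Hassell, arXiv:1811.11346.

[14] K. R. Meyer, Trans. Amer. Math. Soc. **149**, 95 (1970).

[15] M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).
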